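# A barrier proof of the normal form at cylindrical singularities of mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $H^1$ and $C^1$ normal form theorems of Sun and Xue for a rescaled mean curvature flow converging to a generalized cylinder. Both follow from one pointwise estimate for the squared radius, which also improves their error terms. The proof uses a single comparison argument twice, with a finite-dimensional ODE analysis in between.

## 1. Introduction

Fix $1\le k<n$. Put $m=n-k$, $\varrho=\sqrt{2m}$ and $\mathcal C=S^m(\varrho)\times\mathbb R^k$. We write $(x,y)$ for points of $\mathbb R^{m+1}\times\mathbb R^k$ and $(\theta,y)$ for points of $\mathcal C$. Our hypothesis is that of [SX].

> $(\star)$ $\mathbf M_t$, $-1\le t<0$, is an embedded mean curvature flow with bounded entropy, and $M_\tau=e^{\tau/2}\mathbf M_{-e^{-\tau}}$ converges to $\mathcal C$ in $C^\infty_{loc}$, with multiplicity one, as $\tau\to\infty$.

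Let $D_r=\{|x|<r,\ |y|<r\}$. We say that $M_\tau$ is *a graph in $D_r$* if
$$M_\tau\cap D_r=\{(\sqrt{1+v}\;\theta,\;y):(\theta,y)\in\mathcal C,\ |y|<r\}$$
for a smooth function $v=v(\theta,y,\tau)>-1$. The usual normal graph function is $u=\varrho(\sqrt{1+v}-1)$. We use the pointwise notation $|z|_2=|z|+|\nabla z|+|\nabla^2z|$.

**Theorem.** *Assume $(\star)$. There is an orthogonal projection $P$ of $\mathbb R^k$ with the following property. Put*
$$p(y,\tau)=\frac{|Py|^2-2\operatorname{tr}P}{2\tau}.$$
*For every $K>0$ there is $C$ such that, for all large $\tau$, $M_\tau$ is a graph in $D_{K\sqrt\tau}$ and*
$$|v-p|_2\le C\,(1+|y|^2)\,\frac{\log\tau}{\tau^2}\qquad\text{for }|y|<K\sqrt\tau. \tag{1}$$
*If $P=0$, then moreover $|v|_2\le Ce^{|y|-\tau/(6m)}$ on the same set.*

Rotate $\mathbb R^k$ so that $|Py|^2=\sum_{i\in\mathcal I}y_i^2$. Sobolev norms on $\mathcal C$ carry the Gaussian weight.

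**Corollary.** *For every $K>0$, with norms taken on $\mathcal C\cap\{|y|<K\sqrt\tau\}$,*
$$\Big\|u-\frac{\varrho}{4\tau}\sum_{i\in\mathcal I}(y_i^2-2)\Big\|_{H^1}=O\Big(\frac{\log\tau}{\tau^2}\Big),$$
$$\Big\|u-\varrho\Big(\sqrt{1+\tfrac1{2\tau}\textstyle\sum_{i\in\mathcal I}(y_i^2-2)}-1\Big)\Big\|_{C^2}=O\Big(\frac{\log\tau}{\tau}\Big).$$
*If $\mathcal I=\emptyset$, both norms are $O(e^{-\tau/(7m)})$.*

*Proof.* On this set $p\ge-k/\tau$, $|p|_2\le C$, and $|v-p|_2\to0$ uniformly. Hence
$$|u-\varrho(\sqrt{1+p}-1)|_2\le C|v-p|_2,\qquad |\sqrt{1+p}-1-p/2|_2\le C|p|_2^2\le C(1+|y|^4)\tau^{-2}.$$
Apply the Theorem, and take suprema or Gaussian integrals. ∎

### Previous results

The normal form was studied by Angenent–Velázquez [AV] under rotational symmetry and by Gang [G] for $S^1\times\mathbb R^3$. The general result is due to Sun and Xue [SX, Theorems 1.2 and 1.3]. They obtain errors $O(\tau^{-1-\vartheta})$ in $H^1$ and $O(\tau^{-\vartheta})$ in $C^1$ for every $\vartheta<1$. When $\mathcal I=\emptyset$ they obtain exponential decay for some $K$.

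Their proof starts from the decay rate given by the Łojasiewicz inequality of Colding–Minicozzi [CM]. It then enlarges the graphical radius in stages, from $\sqrt{\log\tau}$ to $\tau^\kappa$, to $K_0\sqrt\tau$, and to $K\sqrt\tau$. It uses kernel estimates for perturbed Ornstein–Uhlenbeck operators, a continuously rotating frame, and invariant cones.

There are three closely related later works.

- Székelyhidi [Sz] reproves most of the ingredients in quantitative form. He uses a log-Sobolev inequality for the pointwise bounds, but also starts from the Colding–Minicozzi rate and enlarges the radius in stages.
- Bamler and Lai [BL] give a general reduction to differential inequalities, valid to arbitrary order and free of the Łojasiewicz inequality. They apply it to a flow gauged by time-dependent Euclidean motions.
- Sun, Wang and Xue [SWX] obtain finer results than ours when $\mathcal I=\emptyset$, and quote [SX] for $\mathcal I\ne\emptyset$.

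### What is new

The Corollary contains both theorems of Sun and Xue. It also gives the error $\tau^{-2}\log\tau$, which is suggested, for smaller balls, at the end of [SX, §5]. The main contribution, however, is the proof. It uses no Łojasiewicz or log-Sobolev inequality, no heat kernel estimate, no cone or Merle–Zaag lemma, and no moving frame. It has three steps.

1. The function $e^{|y|-r(\tau)}$ is a barrier outside a fixed ball for *every* 1-Lipschitz function $r$ (§3). We choose $r$ so that $E=e^{-r}$ is a slowly varying envelope of the size of $v$ on that ball. This gives $|v|_2\le CEe^{|y|}$ before any decay rate is known.
2. All powers of $e^{|y|}$ have finite Gaussian integral. So Duhamel's formula directly gives an ODE for the neutral modes with error $O(E^3)$ (§4), which we solve in §5.
3. The same comparison, with one explicit term added to the barrier, carries the result from a fixed ball to radius $K\sqrt\tau$ in one step (§6).

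Several ideas are borrowed. Alternating extension and improvement comes from [CM], and is used in [SX], as are Schauder estimates along the drift. Cutoff radii tied to the size of the solution appear in [ADS, BL]. Barriers outside a compact set appear, for example, in [ADS, CDS, Gh]. The matrix Riccati equation goes back to [FL, V]. Choosing a new axis at each scale is in the spirit of [AA]. The envelope is modelled on Tao's frequency envelopes [T].

### Tools

We use the following standard results.

**(T1) Pseudolocality** [INS, Theorem 1.5] **and interior estimates** [EH]. There are $\epsilon_0,\gamma_0\in(0,1)$, depending on $n$ and the entropy bound, with the following property. Let $\Sigma_t$, $0\le t<1$, be a mean curvature flow and $X\in\Sigma_0$. In some orthonormal coordinates put $Z_\kappa=X+\mathbb B^n_\kappa\times(-\kappa,\kappa)$. Suppose $\kappa\le1$ and $\Sigma_0\cap Z_\kappa$ is a graph over $\mathbb B^n_\kappa$ with Lipschitz constant less than $\epsilon_0$. Put $\gamma=\gamma_0\kappa$. Then for $0<t<\gamma^2$, $\Sigma_t\cap Z_\gamma$ is a graph over $\mathbb B^n_\gamma$ with Lipschitz constant at most $1/2$ and height at most $\gamma/2$. Its derivatives of each order at the centre are bounded in terms of $n,\gamma,t$.

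**(T2) Comparison with spheres.** If $\operatorname{dist}(X,\Sigma_0)\ge\kappa$, then $X\notin\Sigma_t$ for $t<\kappa^2/(2n)$.

**(T3) Interior parabolic estimates** [L]. Let $z$ solve a linear uniformly parabolic equation with bounded Lipschitz coefficients and right side $F$ on a fixed parabolic cylinder. Away from the parabolic boundary,
$$|z|\le C(\|z\|_{L^2}+\sup|F|),\qquad |z|_2\le C(\sup|z|+\|F\|_{C^{0,1}}).$$

**(T4) Spherical harmonics and Hermite polynomials.** The operator $L=\Delta_{\mathcal C}-\frac12y\cdot\nabla+1$ has an orthonormal eigenbasis in $L^2(\mathcal C,e^{-|y|^2/4})$. Its eigenvalues are $1-\frac j2-\frac{i(i+m-1)}{2m}$ for integers $i,j\ge0$, so the nonzero ones have modulus at least $1/(2m)$. Its kernel consists of the functions
$$\psi_{A,B}=\tfrac12\langle Ay,y\rangle-\operatorname{tr}A+\langle\theta,By\rangle,$$
where $A$ is a symmetric $k\times k$ matrix and $B$ is an $(m+1)\times k$ matrix.

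Outside its graphical part, the flow enters only through (T1) and (T2). So, as in [SX], the proof also covers weak flows with these two properties. Throughout, constants may depend on $n$ and the entropy bound.

## 2. The equation

Derivatives are taken in the product metric of $\mathcal C$. Let $s=\varrho\sqrt{1+v}$ be the radius, and put
$$\xi=\nabla_ys+\frac{\nabla_\theta s}{1+v},\qquad W^2=1+|\nabla_ys|^2+\frac{|\nabla_\theta s|^2}{1+v}.$$
The inverse $a$ of the induced metric is given by
$$a:\nabla^2z=\Delta_yz+\frac{\Delta_\theta z}{1+v}-\frac{\nabla^2z(\xi,\xi)}{W^2}.$$
The standard equation for a radial graph moving by the rescaled flow (see e.g. [CDS, §2]) is
$$s_\tau=a:\nabla^2s-\frac ms+\frac12(s-y\cdot\nabla s)-\frac{|\nabla_\theta s|^2}{(1+v)sW^2}.$$
Multiply by $2s/\varrho^2$ and use $a(ds,ds)=1-W^{-2}$. With $L_v=a:\nabla^2-\frac12y\cdot\nabla+1$ we obtain
$$(\partial_\tau-L_v)v=-\frac1{W^2}\Big(\frac{|\nabla_yv|^2}{2(1+v)}+\frac{|\nabla_\theta v|^2}{(1+v)^2}\Big). \tag{2}$$

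We need two consequences, both valid where $v\ge-1/2$. First, where $|v|_2$ is bounded, Taylor expansion gives
$$(\partial_\tau-L)v=Q(v)+O(|v|_2^3),\qquad Q(v)=-\tfrac12\Delta_\theta(v^2)-\tfrac12|\nabla_yv|^2. \tag{3}$$
Second, if $\phi=\phi(y,\tau)$ does not depend on $\theta$, then $L_v\phi=L\phi-W^{-2}\nabla^2\phi(\xi,\xi)$. Hence
$$(\partial_\tau-L_v)(v-\phi)=-(\partial_\tau-L)\phi-q(\nabla v,\nabla v),\qquad |q|\le C_n(1+|\nabla^2\phi|), \tag{4}$$
where $q$ is a symmetric bilinear form depending smoothly on $(v,\nabla v,\nabla^2\phi)$.

## 3. The comparison argument

**Lemma 1.** *For each $\Lambda\ge0$ there are $\epsilon,h\in(0,1)$ and $C_*\ge1$ with the following property. Suppose $r\ge C_*$ and $M_\tau$ is a graph in $D_r$ with $-\frac14\le v\le\Lambda+1$ and $|\nabla v|\le\epsilon$. Then $M_{\tau+h}$ is a graph in $D_{e^{h/2}(r-2)}$ with*
$$v\ge-\tfrac12,\qquad \|v\|_{C^3}\le C_*. \tag{5}$$

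*Proof.* The surfaces $\Sigma_t=\sqrt{1-t}\,M_{\tau-\log(1-t)}$ form a mean curvature flow. In $D_r$, the surface $\Sigma_0$ is the zero set of $G=|x|-s(\varrho x/|x|,y,\tau)$. We have $s>1$, and $|\nabla G-x/|x||\le C_n\epsilon$ where $|x|\ge1/2$.

Fix $(\theta,y)$ with $|y|<r-2$. Let $X$ be the point of the graph on the ray $\ell=\{(c\theta,y):c\ge0\}$. For suitably small constants $\kappa\le1/5$ and $\epsilon$, (T1) applies at $X$ with $\ell$ as the vertical direction. So at time $t_*=\gamma^2/(10n)$ the flow meets $\ell\cap Z_\gamma$ exactly once. It does so uniformly transversally, and with bounded derivatives.

At the other points of $\ell\cap D_{r-2}$ we have $|G|\ge\gamma$, so they have distance at least $\gamma/2$ from $\Sigma_0$. By (T2) they do not lie on $\Sigma_{t_*}$.

Thus $\Sigma_{t_*}$ is a graph in $D_{r-2}$ with bounded $C^3$ norm. Its radius is at least $\varrho\sqrt{3/4}-1/5\ge\varrho\sqrt{1/2}$. Take $h=-\log(1-t_*)$, so that $M_{\tau+h}=e^{h/2}\Sigma_{t_*}$. ∎

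Call the flow *$\delta$-close from time $T$* if, for all $\tau\ge T$, $M_\tau$ is a graph in $D_{1/\delta}$ with $\|v\|_{C^3}\le\delta$. The next result is a comparison principle that needs no outer boundary condition.

**Proposition 2.** *For each $\Lambda\ge0$ there are $R\ge10n$, $r_0\ge R+1$ and $\delta_0\in(0,e^{-r_0})$ with the following property. Let the flow be $\delta_0$-close from time $T$. Let $r:[T,\infty)\to[r_0,\infty)$ be 1-Lipschitz with $r(T)=r_0$, and put*
$$g=e^{|y|-r(\tau)}.$$
*Let $f(y,\tau)$ and $b(y,\tau)\ge0$ be smooth functions which satisfy, on $\{\tau\ge T,\ R\le|y|\le2r(\tau)\}$,*

- **(a)** $-\delta_0\le f\le\Lambda$, $\ f(\cdot,T)\le\delta_0$, *and* $|\nabla f|+|\nabla^2f|+|b|_2\le\delta_0$;
- **(b)** $(\partial_\tau-L)b\ge|(\partial_\tau-L)f|+R\,(|\nabla f|^2+|\nabla b|^2)$.

*Suppose that*
$$|v-f|<b+g \tag{6}$$
*holds on $|y|=R$ for all $\tau\ge T$. Then for all $\tau\ge T$, $M_\tau$ is a graph in $D_{r(\tau)+3}$ satisfying (5), and (6) holds for $R\le|y|<r(\tau)+3$.*

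*Proof.* We choose the constants in the following order.

- Take $\epsilon,h,C_*$ from Lemma 1.
- Take $N\ge3$ with $e^N>C_*+\Lambda+1$, and large enough for the interpolation in Step 2.
- Take $R$, depending on $N$, as in Step 1.
- Take $r_0>R+N+2+C_*+\varrho\sqrt{1+C_*}$ so large that $e^{h/2}(r-N-3)\ge r+N+2$ for all $r\ge r_0$.
- Put $\delta_0=\min\{\epsilon/2,\,e^{-r_0}/3\}$.

Call a time $\tau$ *good* if $M_\tau$ is a graph in $D_{r(\tau)+N+1}$ satisfying (5). All times in $[T,T+h]$ are good. Suppose all times in $[T,T']$ are good. The proposition follows by induction from the next two steps.

*Step 1: (6) holds for $R\le|y|\le r(\tau)+N$ and $T\le\tau\le T'$.*

It holds on $|y|=R$ by hypothesis. It holds at $\tau=T$ because $2\delta_0<e^{-r_0}$. It holds on $|y|=r(\tau)+N$ because $g=e^N$ there. So if it fails, there is a first time $\tau_1>T$ at which $v$ touches $\phi=f\pm(b+g)$, and it does so at an interior point.

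For $\tau\le\tau_1$ replace $r(\tau)$ by $r(\tau_1)-(\tau_1-\tau)$ in the definition of $g$. This can only increase $g$, and does not change it at time $\tau_1$. So we may assume that $g$ is smooth, with $\partial_\tau g=-g$.

At the touching point, $\nabla v=\nabla\phi$ and $\pm(\partial_\tau-L_v)(v-\phi)\ge0$. Since $g\le e^N$, (4) gives
$$\pm(\partial_\tau-L)\phi\le C_1(|\nabla f|^2+|\nabla b|^2+g),\qquad C_1=C_1(n,N).$$
On the other hand, $\Delta g\le kg$, so $(\partial_\tau-L)g\ge(|y|/2-k-2)g$. Together with (b), this gives
$$\pm(\partial_\tau-L)\phi\ge R(|\nabla f|^2+|\nabla b|^2)+(R/2-k-2)g.$$
These inequalities contradict each other if $R>2(C_1+k+2)$.

*Step 2: if $\tau\in[T,T']$, then $\tau+h$ is good.*

On $R\le|y|\le r(\tau)-N$, Step 1 gives $|v-f|\le2e^{-N}$. Hence $-\frac14\le v\le\Lambda+1$ there. Also $|\nabla^2(v-f)|\le C_*+1$. If $N$ is large in terms of $\epsilon$ and $C_*$, interpolation on unit balls gives $|\nabla(v-f)|\le\epsilon/2$, and so $|\nabla v|\le\epsilon$, on $R+1\le|y|\le r(\tau)-N-1$.

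On $|y|\le R+1$ the same bounds follow from $\delta_0$-closeness. Apply Lemma 1 in $D_{r(\tau)-N-1}$. By the choice of $r_0$, the time $\tau+h$ is good. ∎

**Derivative estimates.** In the situation of Proposition 2, fix $\tau\ge T+1$ and $y$ with $|y|\le r(\tau)$. Consider the parabolic neighbourhood
$$U=\{(\theta',\ e^{(\sigma-\tau)/2}y+y',\ \sigma):\ \theta'\in S^m(\varrho),\ |y'|\le1,\ \tau-1\le\sigma\le\tau\},$$
on which (5) holds. In the coordinates $(\theta',y',\sigma)$ the drift term becomes $\frac12y'\cdot\nabla$, which has bounded coefficients. By (2) and (5), $v$ and $\nabla v$ are therefore uniformly Lipschitz in these coordinates.

Suppose $\nabla\phi$ and $\nabla^2\phi$ have norm at most $1$ in $C^{0,1}(U)$, in the same coordinates. Put $z=v-\phi$ and write
$$q(\nabla v,\nabla v)=q(\nabla v+\nabla\phi,\nabla z)+q(\nabla\phi,\nabla\phi).$$
Then (4) is a linear equation for $z$, and (T3) gives, at $(\theta,y,\tau)$,
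$$|v-\phi|_2\le C\Big(\sup_U|v-\phi|+\|(\partial_\tau-L)\phi\|_{C^{0,1}(U)}+\|\nabla\phi\|^2_{C^{0,1}(U)}\Big). \tag{7}$$

## 4. Reduction to the neutral modes

In §§4 and 5, $R,r_0,\delta_0$ are the constants of Proposition 2 for $\Lambda=0$, and $\mu=1/(6m)$.

In this section we assume only that the flow is $\delta$-close from time $0$, for a sufficiently small $\delta\le\delta_0$. We do not assume that it converges to $\mathcal C$, because we shall apply the result to rotated copies of $M_\tau$. Constants do not depend on $\delta$ or on the flow.

Define
$$d(\tau)=\max_{|y|\le R}|v(\cdot,\tau)|,\qquad E(\tau)=\max\Big\{e^{-r_0-\mu\tau},\ \sup_{\sigma\ge0}e^{-\mu|\tau-\sigma|}d(\sigma)\Big\},\qquad r=-\log E.$$
By the triangle inequality,
$$E(\sigma)\le e^{\mu|\sigma-\tau|}E(\tau). \tag{8}$$
So $r$ is 1-Lipschitz. Since $d\le\delta<e^{-r_0}$, we also have $r\ge r_0=r(0)$.

**Proposition 3.** *There are locally Lipschitz matrix functions $A(\tau)$ and $B(\tau)$ such that, for $\tau\ge0$:*

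1. *$M_\tau$ is a graph in $D_{r(\tau)}$, and $|v|_2\le CEe^{|y|}$ there.*
2. *For each $\rho>0$, $\ |v-\psi_{A,B}|\le C_\rho E^2$ on $|y|\le\min\{\rho,r(\tau)-1\}$.*
3. *$|A'+A^2|+|B'|\le CE^3$ almost everywhere.*
4. *$C^{-1}E\le|A|+|B|+e^{-\mu\tau}\le CE$.*

*Proof of 1.* Here $g=Ee^{|y|}$. On $|y|\le R$ we have $|v|\le E\le g$, and the last inequality is strict on $|y|=R$. Apply Proposition 2 with $f=b=0$, and then (7) with $\phi=0$. For $\tau\le1$ the estimate is immediate from $\delta$-closeness, since then $E\ge e^{-r_0-1}$.

*Proof of 2.* Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. Put
$$V=\chi(|y|-r(\tau))\,v,\qquad F=(\partial_\tau-L)V.$$
Then $|V|_2\le Cg$, and $g\le1$ on the support of $V$. In the region $r-1\le|y|\le r$ we have $g\ge1/e$ and $|F|+|Q(V)|\le C(1+|y|)$. In the region $|y|\le r-1$ we use (3). Thus, everywhere on $\mathcal C$,
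$$|F|\le CE^2e^{3|y|},\qquad |F-Q(V)|\le CE^3e^{4|y|}. \tag{9}$$

Let $\|\cdot\|$ be the Gaussian $L^2$ norm. Split $V=V_++V_0+V_-$ according to the sign of the eigenvalues of $L$. Let $\Pi$ be the projection onto $\ker L$, and define $A,B$ by $V_0=\Pi V=\psi_{A,B}$.

The nonzero eigenvalues have modulus at least $3\mu$, the norm $\|V\|$ is bounded, and $\|F\|\le CE^2$. So Duhamel's formula gives
$$\|V_-(\tau)\|\le Ce^{-3\mu\tau}+C\int_0^\tau e^{-3\mu(\tau-\sigma)}E(\sigma)^2\,d\sigma,\qquad \|V_+(\tau)\|\le C\int_\tau^\infty e^{-3\mu(\sigma-\tau)}E(\sigma)^2\,d\sigma.$$
By (8) and $E\ge e^{-r_0-\mu\tau}$,
$$\|V-V_0\|\le CE^2. \tag{10}$$
Moreover, $(\partial_\tau-L)(V-V_0)=F-\Pi F$ is $O(E^2)$ on compact sets. So (T3) gives part 2 for $\tau\ge1$. For $\tau\le1$ it is again immediate.

*Proof of 3.* We have $V_0'=\Pi F=\Pi Q(V)+O(E^3)$ by (9). Write
$$Q(V)-Q(V_0)=-\tfrac12\Delta_\theta\big((V-V_0)(V+V_0)\big)-\tfrac12\nabla_y(V-V_0)\cdot\nabla_y(V+V_0).$$
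Pair this with an element of $\ker L$, and integrate by parts to remove all derivatives from $V-V_0$. Since $|V+V_0|_2\le CEe^{|y|}$, the result is $O(E\|V-V_0\|)$. By (10),
$$V_0'=\Pi Q(V_0)+O(E^3).$$

To compute $\Pi Q(V_0)$, put $\alpha=\psi_{A,0}$ and $\beta=\psi_{0,B}$. Since $\Delta_\theta\beta=-\beta/2$,
$$Q(\alpha+\beta)=-\tfrac12|Ay|^2+\big(\tfrac12\alpha\beta-\nabla\alpha\cdot\nabla\beta\big)-\tfrac12\Delta_\theta(\beta^2)-\tfrac12|B^T\theta|^2.$$
The last three terms are orthogonal to $\ker L$:

- the bracket equals $-\frac12L(\alpha\beta)$, because $L\alpha=L\beta=0$;
- $\Delta_\theta(\beta^2)$ is even in $\theta$ and has mean zero on each sphere;
- $|B^T\theta|^2$ does not depend on $y$.

The first term is $-\psi_{A^2,0}$ plus a constant. Hence $\Pi Q(V_0)=-\psi_{A^2,0}$, which proves part 3.

*Proof of 4.* The right inequality follows from $\|V\|\le CE$ and the definition of $E$. The left one is clear if $E(\tau)=e^{-r_0-\mu\tau}$.

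Otherwise, as $d$ is bounded and continuous, $E(\tau)=e^{-\mu|\tau-\sigma|}d(\sigma)$ for some $\sigma$. By (8), $E(t)\le e^{-\mu|t-\sigma|}d(\sigma)$ for all $t$ between $\sigma$ and $\tau$. Part 2 and the bound $\|V_0'\|\le CE^2$ now give
$$d(\sigma)\le C\|V_0(\sigma)\|+Cd(\sigma)^2\le C\|V_0(\tau)\|+Cd(\sigma)^2.$$
Since $d\le\delta$ is small, the last term can be absorbed. Thus $E(\tau)\le d(\sigma)\le C\|V_0(\tau)\|$. ∎

The ordered eigenvalues $\lambda_1\le\dots\le\lambda_k$ of $A$ are locally Lipschitz and satisfy
$$|\lambda_i'+\lambda_i^2|\le CE^3\quad\text{a.e.} \tag{11}$$
Indeed, for small $t$ the ordered eigenvalues of $A-tA^2$ are $\lambda_i-t\lambda_i^2$, and ordered eigenvalues are 1-Lipschitz in the operator norm. All differential inequalities below are meant almost everywhere.

## 5. Solving the ODE

Now assume $(\star)$, and fix a small $\delta$. After a translation of $\tau$, there is a small $\eta>0$ such that $SM_\tau$ is $\delta$-close from time $0$ for every $S\in SO(n+1)$ with $|S-I|\le\eta$. The translation does not affect the Theorem, because $K$ is arbitrary and $p$ changes by $O((1+|y|^2)\tau^{-2})$ in $|\cdot|_2$.

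Proposition 3 applies to all these flows with the same constants. We indicate the flow by a subscript $S$ when needed. Fix $\tau_*$ with $e^{-\mu\tau_*}\le\delta$. Then $E_S\le\delta$ for $\tau\ge\tau_*$. For the original flow, $d\to0$ and hence $E\to0$.

**Lemma 4.** *The original flow satisfies $E=O(1/\tau)$.*

*Proof.* The idea is that waiting makes $A$ smaller, while a rotation removes $B$.

*Step 1: negative eigenvalues never dominate.* For any of the flows $SM_\tau$, put
$$\lambda_+=\max\{\lambda_k,0\},\qquad \lambda_-=\max\{-\lambda_1,0\},\qquad \Phi=\lambda_++|B|+e^{-\mu\tau}.$$
By Proposition 3 and (11), $E$ is comparable to $\Phi+\lambda_-$, and
$$\lambda_+'\le-\lambda_+^2+CE^3,\qquad \lambda_-'\ge\lambda_-^2-CE^3,\qquad \Phi'\le CE^3.$$
At times $\tau\ge\tau_*$ where $\lambda_->\Phi$, we have $E^3\le C\delta\lambda_-^2$. For small $\delta$ this gives
$$(\lambda_--\Phi)'\ge\tfrac12\lambda_-^2\ge\tfrac12(\lambda_--\Phi)^2.$$
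If there were such a time, $\lambda_--\Phi$ would blow up in finite time, although $A$ is bounded. So for $\tau\ge\tau_*$ we have $\lambda_-\le\Phi$. Consequently $E\le C\Phi$ and $\Phi'\le C\Phi^3$.

*Step 2: halving.* Let $\varepsilon$ be sufficiently small. Suppose $|S-I|\le\eta/2$, $t\ge\tau_*$ and $\Phi_S(t)\le\varepsilon$. Put $t'=t+3/\varepsilon$. We claim that $E_S\le C\varepsilon$ on $[t,t']$, and that there is a rotation $S'$ with
$$|S'-S|\le C\varepsilon,\qquad \Phi_{S'}(t')\le\varepsilon/2.$$

The inequality $\Phi'\le C\Phi^3$ gives $\Phi_S\le2\varepsilon$ on $[t,t']$, which proves the first claim. Hence $\lambda_+'\le-\lambda_+^2+C\varepsilon^3$ on this interval. Comparison with the supersolution $(\tau-t)^{-1}+C\varepsilon^3(\tau-t)$ gives
$$\lambda_+(t')\le\varepsilon/3+C\varepsilon^2.$$
Also $e^{-\mu t'}\le e^{-3\mu/\varepsilon}\le C\varepsilon^2$.

Now work at time $t'$. Put $S'=e^JS$, where $J$ is the skew map $J(x,y)=m(-B_Sy,\,B_S^Tx)$. On bounded sets, $e^J$ moves points by $O(\varepsilon)$. It changes the function $|x|^2/(2m)-1$, whose value on a graph is $v$, by $-\langle x,B_Sy\rangle+O(\varepsilon^2)$. By Proposition 3(1), $|v_S|_2\le C\varepsilon$ on $|y|\le2$. So, on $|y|\le1$,
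$$v_{S'}=v_S-\langle\theta,B_Sy\rangle+O(\varepsilon^2)=\psi_{A_S,0}+O(\varepsilon^2),$$
where the second equality is Proposition 3(2). Comparing with Proposition 3(2) for $S'$, we get
$$|A_{S'}-A_S|+|B_{S'}|\le C(\varepsilon^2+E_{S'}^2).$$
Proposition 3(4) then gives $E_{S'}\le C\varepsilon+CE_{S'}^2$. As $E_{S'}\le\delta$, it follows that $E_{S'}\le C\varepsilon$. Therefore $\Phi_{S'}(t')\le\varepsilon/3+C\varepsilon^2\le\varepsilon/2$.

*Step 3: iteration.* Choose $\varepsilon_1\ll\eta$ small enough for Step 2, and $\tau_1\ge\tau_*$ with $\Phi_I(\tau_1)\le\varepsilon_1$. Put $\varepsilon_{j+1}=\varepsilon_j/2$ and $\tau_{j+1}=\tau_j+3/\varepsilon_j$. Starting from $S_1=I$, Step 2 produces rotations $S_j$ with
$$E_{S_j}\le C\varepsilon_j\ \text{ on }[\tau_j,\tau_{j+1}],\qquad |S_{j+1}-S_j|\le C\varepsilon_j.$$
They stay within $\eta/2$ of $I$, and converge to a rotation $S_\infty$ with $|S_j-S_\infty|\le C\varepsilon_j$.

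Let $\tau\in[\tau_j,\tau_{j+1}]$. By Proposition 3(1) for $S_j$, the part of the graph $M_\tau$ over $|y|\le R$ lies within distance $C\varepsilon_j$ of $S_\infty^{-1}\mathcal C$. Since $M_\tau\to\mathcal C$, this forces $S_\infty^{-1}\mathcal C=\mathcal C$. Hence $d(\tau)\le C\varepsilon_j$.

Finally, $\tau\le\tau_1+6/\varepsilon_j$, so $d=O(1/\tau)$. The definition of $E$ gives $E=O(1/\tau)$. ∎

From now on we consider only the original flow, and constants may depend on it.

**Lemma 5.** *There is an orthogonal projection $P$ such that $A=P/\tau+O(\tau^{-2}\log\tau)$ and $B=O(\tau^{-2})$. If $P=0$, then $E=O(e^{-\mu\tau})$.*

*Proof.* We have $B'=O(\tau^{-3})$ and $B\to0$, so $B=O(\tau^{-2})$.

Let a dot denote differentiation in $t=\log\tau$. By Lemma 4 and (11), each eigenvalue $w=\tau\lambda_i$ of $Y=\tau A$ is bounded and satisfies
$$\dot w=w-w^2+O(e^{-t}).$$
The bounded function $w^2/2-w^3/3$ has derivative $(w-w^2)^2+O(e^{-t})$. So the Lipschitz function $(w-w^2)^2$ is integrable, and therefore tends to $0$. Thus $w\to0$ or $w\to1$.

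- If $w\to0$, then eventually $\frac{d}{dt}|w|\ge-Ce^{-t}$. Integrating to infinity gives $w=O(e^{-t})$.
- If $w\to1$, then $z=|w-1|$ satisfies $\dot z\le-z+z^2+Ce^{-t}$. Once $z\le1/2$, this gives $z=O(e^{-t/2})$. Hence $\dot z\le-z+Ce^{-t}$, and $z=O(te^{-t})$.

It follows that $Y-Y^2=O(te^{-t})$. By Proposition 3(3),
$$\dot Y=Y-Y^2+O(e^{-t})=O(te^{-t}).$$
So $Y=P+O(te^{-t})$ for a symmetric matrix $P$, and $P=P^2$.

Suppose $P=0$. Then $E$ is integrable, by Proposition 3(4). Put $\bar E(\tau)=\sup_{\sigma\ge\tau}E(\sigma)$. Integrating $|A'|+|B'|\le CE^2$ to infinity and using Proposition 3(4) again, we get
$$\bar E(\tau)\le Ce^{-\mu\tau}+C\bar E(\tau)\int_\tau^\infty E(\sigma)\,d\sigma.$$
For large $\tau$ the last term can be absorbed. ∎

## 6. Proof of the Theorem

If $P=0$, Lemma 5 gives $-\log E\ge\mu\tau-C$. By Proposition 3(1), $M_\tau$ is then a graph in $D_{K\sqrt\tau}$ for large $\tau$, with $|v|_2\le Ce^{|y|-\mu\tau}$. This is the last assertion of the Theorem.

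It remains to prove graphicality and (1) for any $P$. Fix $K>0$. Let $R,r_0,\delta_0$ now be the constants of Proposition 2 for $\Lambda=8K^2$. Since $p=\psi_{P/\tau,0}$, Proposition 3(2) and Lemmas 4 and 5 give a constant $\Gamma\ge4+8R$ such that
$$|v-p|\le\Gamma\tau^{-2}\log\tau\qquad\text{on }|y|\le R \tag{12}$$
for all large $\tau$.

For a large time $T$, we apply Proposition 2 with
$$f=p,\qquad b=\frac{\Gamma}{\tau^2}\,(|y|^2-2k)\log(\tau|y|),\qquad r(\tau)=r_0+2K(\sqrt\tau-\sqrt T).$$
If $T$ is large, the flow is $\delta_0$-close from time $T$, the function $r$ is 1-Lipschitz, and $2r\le4K\sqrt\tau$. We check the remaining hypotheses on $R\le|y|\le2r(\tau)$.

*Condition (a).* We have $-k/\tau\le p\le8K^2$ and $p(\cdot,T)\le2r_0^2/T$. Also $|\nabla p|+|\nabla^2p|+|b|_2=O(\tau^{-1/2})$. So (a) holds for large $T$.

*Condition (b).* Since $Lp=0$, we have $|(\partial_\tau-L)p|=|p|/\tau\le|y|^2/\tau^2$. For large $T$, both $|\nabla p|$ and $|\nabla b|$ are at most $|y|/\tau$. So the right side of (b) is at most $(1+2R)|y|^2/\tau^2$. Using $L(|y|^2-2k)=0$, we compute
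$$(\partial_\tau-L)b=\frac\Gamma{\tau^2}\Big[(|y|^2-2k)\Big(\frac12-\frac{k-2}{|y|^2}+\frac{1-2\log(\tau|y|)}{\tau}\Big)-4\Big]\ge\frac{\Gamma|y|^2}{4\tau^2},$$
because $|y|\ge10n$ and $T$ is large. As $\Gamma\ge4+8R$, (b) holds.

*The boundary condition.* On $|y|=R$, (6) follows from (12), since $b\ge\Gamma\tau^{-2}\log\tau$.

Proposition 2 now shows that $M_\tau$ is a graph in $D_{r(\tau)+3}$, and hence in $D_{K\sqrt\tau}$ for large $\tau$. On $|y|\le\frac32K\sqrt\tau$ we have $g\le Ce^{-K\sqrt\tau/2}$. So (6) and (12) give, for large $\tau$,
$$|v-p|\le C(1+|y|^2)\,\tau^{-2}\log\tau\qquad\text{on }|y|\le\tfrac32K\sqrt\tau.$$

Finally, apply (7) with $\phi=p$ at a point with $|y|<K\sqrt\tau$. We have $\nabla p=Py/\tau$, $\nabla^2p=P/\tau$ and $(\partial_\tau-L)p=-p/\tau$. So (7) is applicable for large $\tau$, and its last two terms are $O((1+|y|^2)\tau^{-2})$. This proves (1). ∎
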